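# The Complexity of Computing $k$-Sink on General Dynamic Flow Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the $k$-sink problem on general undirected dynamic flow networks for every fixed $k$, answering a question of Belmonte, Higashikawa, Katoh and Okamoto (2015). Flows may split, so any given placement of sinks can be evaluated in polynomial time. With general edge capacities, we show that locating even one sink is NP-hard. This holds on planar networks of treewidth at most three in which all edges but one have capacity 1, and also on grids. With uniform edge capacities, one sink can be located in polynomial time on every network, whereas the problem is NP-hard for every $k\ge2$, again on planar networks of treewidth at most three.

**Keywords:** facility location, $k$-sink, dynamic flow network, NP-completeness

## 1 Introduction

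Dynamic flow networks, introduced by Ford and Fulkerson [8], are the standard model of evacuation under congestion. Vertices hold evacuees, and each edge has a transit time and a capacity. The $k$-sink problem asks for $k$ points of the network, at vertices or inside edges, that minimize the time until the last evacuee is safe.

Exact polynomial-time algorithms are known only for simple networks. On paths, after the work of Higashikawa et al. [11] and Arumugam et al. [1], Bhattacharya et al. [4] obtained $O(n\log^3 n)$ time for general capacities and $O(n\log n)$ time for uniform capacities, for every $k$. Benkoczi et al. [3] treated cycles. On trees, Mamada et al. [15] solved the case $k=1$, and Chen and Golin [5] solved the general case. For $k\ge2$, the algorithms in [1, 4, 5, 11] use *confluent* flows, in which everyone leaves a vertex along the same edge. More recently, Higashikawa et al. [13] solved the 1-sink problem on grids in which both capacities and transit times are uniform.

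On general networks, optimal confluent routing is hard even when the sink is given [10]. If flows may split, however, any given placement can be evaluated in polynomial time [14]. For fixed $k$ one can then try all placements at vertices, and only the positions inside edges remain to be optimized. Belmonte et al. [2] gave an FPTAS for every fixed $k$, proved W[2]-hardness in the parameter $k$, and asked whether the problem can be solved exactly in polynomial time for every fixed $k$. To our knowledge this has remained open even for $k=1$.

In this paper we settle the question for both capacity models. With general capacities, the problem is NP-hard for every $k\ge1$. With uniform capacities, it is polynomial for $k=1$ and NP-hard for every $k\ge2$. The hard networks are planar and have treewidth at most three. For $k=1$, a single edge of larger capacity separates the easy case from the hard one.

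Our gadget has the layered shape of the counting networks of Zadeh [17] and of Disser and Skutella [6]. The idea of encoding Partition by two differently perturbed counters also comes from [6]. Those networks have exponential capacities, and their optimal cost is convex in the parameter. Our main step is to use the finite supplies to cancel this convex cost exactly, with unit capacities. Our positive result combines the dominant source sets of [12] with the envelope method of [13].

Sec. 2 fixes the model, and Sec. 3 outlines the reduction. Sec. 4 develops its main tool, the folding chain. Sec. 5 turns two such chains into a network. Sec. 6 proves the theorems for general and uniform capacities, and Sec. 7 closes with an open problem.

## 2 Preliminaries

Let $G=(V,E)$ be a connected undirected graph. Each vertex $v$ has an integer weight $w_v\ge0$. We write $w(A)=\sum_{v\in A}w_v$ and $W=w(V)$. Each edge $e$ has a positive integer length $l_e$, which is its transit time, and a positive integer capacity $c_e$, which bounds the rate of flow entering it in either direction. Time and flow are continuous, and flow may wait and split at vertices.

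A sink is a point of $G$ and absorbs any amount of flow. A sink inside an edge is treated as a new vertex of weight 0, dividing the edge into two parts of the same capacity. For a set $Y$ of sinks, $\Theta(Y)$ denotes the least time in which all the weight can reach $Y$. As in [4], an instance is *$(t,k)$-feasible* if $\Theta(Y)\le t$ for some $Y$ with $|Y|\le k$.

Fix $Y$. For $A\subseteq V\setminus Y$, define

$$o_t(A)=\max_f\Big\{t|f|-\sum_e l_ef_e\Big\},\tag{1}$$

where $f$ ranges over static flows from $A$ to $Y$ that respect the capacities, $|f|$ is the value of $f$, and $f_e$ is the amount on $e$. This is the most that can reach $Y$ by time $t$ when the vertices of $A$ have unlimited supplies [8]. The following facts are known, and they also hold when zero lengths are allowed. Part (b) is due to Klinz.

**Lemma 1** [7, 14].

(a) *The function $o_t$ is nondecreasing and submodular.*

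(b) *$\Theta(Y)\le t$ if and only if $o_t(A)\ge w(A)$ for all $A\subseteq V\setminus Y$.*

(c) *$\Theta(Y)$ can be computed in polynomial time.*

Write $\alpha^+=\max\{\alpha,0\}$ and $\langle\alpha\rangle_\beta^\gamma=\min\{\max\{\alpha,\beta\},\gamma\}$. For $t>0$, a *labeling* is a map $\pi:V\to[0,t]$ that equals $t$ on $Y$. Define

$$\mathrm{cut}(\pi)=\sum_{e=uv}c_e\big(|\pi_u-\pi_v|-l_e\big)^+ +\sum_{v:\,\pi_v>0}w_v.\tag{2}$$

**Lemma 2.** *$\Theta(Y)\le t$ if and only if $\mathrm{cut}(\pi)\ge W$ for every labeling $\pi$.*

*Proof.* By linear programming duality, $o_t(A)$ is the minimum of the first sum in (2) over real vectors $\pi$ that equal 0 on $A$ and $t$ on $Y$. Clipping $\pi$ to $[0,t]$ does not increase this sum. Thus Lemma 1(b) requires that, for every labeling, the first sum be at least $w(A)$ for all $A\subseteq\pi^{-1}(0)$. The strongest requirement is the one for $A=\pi^{-1}(0)$, and it reads $\mathrm{cut}(\pi)\ge W$. ∎

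Suppose that a leaf $u\notin Y$ is joined to $v$ by an edge of capacity 1 and length $l$. The best label for $u$ is either 0 or $\pi_v$. Hence the least contribution of $u$ and its edge to (2) is

$$\langle\pi_v-l\rangle_0^{w_u}.\tag{3}$$

## 3 Overall strategy of our reduction

We reduce from the NP-complete problem Partition [9]: given positive integers $m_1,\dots,m_n$, decide whether $\sum_i\sigma_im_i=0$ for some signs $\sigma_i\in\{-1,1\}$.

We force one sink onto a particular edge $pq$. Moving it a distance $x$ from the midpoint towards $p$ gives the evacuees at $p$ an extra $x$ units of time, and takes the same amount from those at $q$. The rest of the network therefore receives the pair $(x,-x)$ as its input. By Lemma 2, the position $x$ fails exactly when some labeling has a small cut.

In Sec. 4 we design a function of the labels that repeatedly folds $x$ into $|x|-d_i$ at no cost. It tests whether $x$ is close to a number of the form $\pm d_1\pm\dots\pm d_n$. Two such tests with slightly different numbers can both be passed if and only if Partition has a solution.

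In Sec. 5 we realize this function as $\mathrm{cut}(\pi)-W$. Its terms in two variables become edges. Its terms in one variable, which are not convex, become leaves by means of (3).

## 4 Folding chains

Let $d_1,\dots,d_n$ be positive integers. Put $X_0=2$ and $X_i=X_{i-1}+d_i$, and assume that

$$d_i\ge12X_{i-1}\qquad(1\le i\le n).\tag{4}$$

Let $S_0=\{0\}$ and $S_i=\{\pm d_1\pm\dots\pm d_i\}$. Then $S_i=\{\pm(d_i+s):s\in S_{i-1}\}$, and $|s|\le X_i-2$ for all $s\in S_i$. We measure how far a pair $(a,b)$ falls short of $(s,-s)$ by

$$\delta_s(a,b)=(s-a)^+ +(-s-b)^+.$$

### 4.1 A single fold

Fix $i$, and abbreviate $d=d_i$, $B=X_{i-1}$ and $g=d-B$. Define

$$\varphi_i(u)=\langle u\rangle_{-B}^{B}-\langle|u|-g\rangle_0^{2B},$$

$$\Phi_i(a,b,a',b')=\sum_{u=a,b}\Big[2(u-a'-d)^+ +2(b'-u-d)^+ +\varphi_i(u)\Big]+|a'+B|+|b'-B|.$$

**Lemma 3.**

(a) *Let $|x|\le X_i$ and $x'=\max\{|x|-d,-B\}$. Then $|x'|\le B$ and $\Phi_i(x,-x,x',-x')=0$.*

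(b) *Let $|s'|\le B$ and $s=\pm(d+s')$. For all real $a,b,a',b'$,*

$$2\Phi_i(a,b,a',b')\ge\delta_{s'}(a',b')-\delta_s(a,b).$$

*Proof.* (a) Since $|x|\le d+B$, we have $|x'|\le B$ and $|x|-g\le2B$. The four terms of the form $2(\cdot)^+$ vanish because $x'\ge|x|-d$. The last two terms sum to $2(x'+B)=2(|x|-g)^+$. This is canceled by $\varphi_i(x)+\varphi_i(-x)=-2(|x|-g)^+$.

(b) The function $\Phi_i$ is symmetric in $a$ and $b$, and $\delta_{-s}(a,b)=\delta_s(b,a)$. We may therefore assume $s=d+s'$, so that $s\ge11B$. Put

$$a^*=\max\{a-d,\ b-d,\ -B\},\qquad b^*=\min\{a+d,\ b+d,\ B\}.$$

We first check that

$$2(a-a'-d)^+ +2(b-a'-d)^+ +|a'+B|\ \ge\ (a^*+B)+|a'-a^*|.$$

If $a'\ge a^*$ or $a^*=-B$, then $|a'+B|$ alone equals the right side. Otherwise the first two terms sum to at least $2(a^*-a')$, and we use $|a'+B|\ge a'+B$. Together with the symmetric inequality for $b'$, this gives

$$\Phi_i\ge\Lambda+|a'-a^*|+|b'-b^*|,\quad\text{where }\Lambda=(a^*+B)+(B-b^*)+\varphi_i(a)+\varphi_i(b).$$

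As $\delta_{s'}$ is 1-Lipschitz in each argument, it suffices to prove

$$2\Lambda\ge\delta_{s'}(a^*,b^*)-\delta_s(a,b).\tag{5}$$

We have $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_2=\langle a\rangle_{-B}^B+\langle b\rangle_{-B}^B$ and

$$\Lambda_1=(\max\{a,b\}-g)^+ +(-\min\{a,b\}-g)^+-\langle|a|-g\rangle_0^{2B}-\langle|b|-g\rangle_0^{2B}.$$

Call $(a,b)$ *exceptional* if both $a,b>g$ or both $a,b<-g$. If the pair is not exceptional, the first two terms of $\Lambda_1$ sum to $(|a|-g)^+ +(|b|-g)^+$, so $\Lambda_1\ge0$. If it is exceptional, they still cover one of the subtracted terms, so $\Lambda_1\ge-2B$. In particular, $\Lambda\ge-4B$ always holds.

*Case 1: $a\ge B$.* Here $\Lambda_2\ge0$, and $\Lambda_2=2B$ if the pair is exceptional. Hence $\Lambda\ge0$. From $a^*\ge a-d$ we get $(s'-a^*)^+\le(s-a)^+$. From $b^*=\min\{b+d,B\}$ and $-s'\le B$ we get $(-s'-b^*)^+=(-s-b)^+$. So the right side of (5) is at most 0.

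*Case 2: $a<B$.* We have $(s'-a^*)^+\le2B$ and $(-s'-b^*)^+\le(-s-a)^+ +(-s-b)^+$. So the right side of (5) is at most

$$2B+(-s-a)^+-(s-a)=2B-\min\{s-a,\,2s\}\le-8B\le2\Lambda.\qquad∎$$

### 4.2 A chain of folds

The *folding chain* of $d_1,\dots,d_n$ has two real variables $a_i,b_i$ in each *layer* $i=0,\dots,n$. Its cost is

$$F=\langle a_0+1\rangle_{-1}^0+\langle b_0+1\rangle_{-1}^0+\sum_{i=1}^n\Phi_i(a_i,b_i,a_{i-1},b_{i-1}).\tag{6}$$

**Lemma 4.**

(a) *If $s\in S_n$, then $2F\ge-\delta_s(a_n,b_n)$ for all values of the variables.*

(b) *If $|x|\le X_n$, the variables can be given values in $[-X_n,X_n]$ such that $(a_n,b_n)=(x,-x)$ and $F\le0$. If also $\mathrm{dist}(x,S_n)\ge2$, these values give $F=-1$.*

*Proof.* (a) Choose $s_i\in S_i$ with $s_n=s$ and $s_i=\pm(d_i+s_{i-1})$. Since $2\langle u+1\rangle_{-1}^0\ge-(-u)^+$ for every $u$, the first two terms of (6) contribute at least $-\delta_0(a_0,b_0)$ to $2F$. Add the inequalities of Lemma 3(b) for $i=1,\dots,n$. The sum telescopes.

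(b) Put $x_n=x$, $x_{i-1}=\max\{|x_i|-d_i,-X_{i-1}\}$ and $(a_i,b_i)=(x_i,-x_i)$. By Lemma 3(a), $|x_i|\le X_i$ and every $\Phi_i$ vanishes. Hence $F\le0$, and $F=-1$ if $|x_0|\ge2$.

It remains to show that $\mathrm{dist}(x_i,S_i)\ge2$ implies $\mathrm{dist}(x_{i-1},S_{i-1})\ge2$. This is clear if $x_{i-1}=-X_{i-1}$. Otherwise, each $s\in S_{i-1}$ satisfies $|x_{i-1}-s|=\big||x_i|-(d_i+s)\big|\ge2$, because both $\pm(d_i+s)$ lie in $S_i$. ∎

### 4.3 Encoding Partition

Let $m=\sum_im_i$, and define

$$d_i=4m\cdot20^i,\qquad \tilde d_i=d_i+4m_i.$$

We mark everything belonging to the second sequence with a tilde. Both sequences satisfy (4), since $d_i\ge80$ and

$$X_{i-1}\le\tilde X_{i-1}\le2+4m+\frac{d_i-80m}{19}\le2+\frac{d_i}{19}\le\frac{d_i}{12}.$$

Take the two folding chains and identify their top layers. Call the two shared variables $a$ and $b$. Let $U$ be the resulting set of $\nu=4n+2$ variables. From now on, $\xi_v$ denotes the value of $v\in U$. Put $X=X_n$ and $M=\tilde X_n\ge X$, and define

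$$P(\xi)=F+\tilde F+(-X-\xi_a)^+ +(-X-\xi_b)^+.$$

**Lemma 5.**

(a) *If Partition has a solution, there is an integer $x$ with $|x|<X$ such that $F+\tilde F+\delta_x(\xi_a,\xi_b)\ge0$ for all $\xi\in\mathbb R^U$.*

(b) *Otherwise, for every $x\in[-X,X]$ there is a $\xi\in[-M,M]^U$ with $\xi_a=x$, $\xi_b=-x$ and $P(\xi)\le-1$.*

*Proof.* (a) If $\sum\sigma_im_i=0$, then $x=\sum\sigma_id_i$ lies in $S_n\cap\tilde S_n$. Apply Lemma 4(a) to both chains.

(b) If $\sum\sigma_id_i=\sum\tilde\sigma_i\tilde d_i$, then $4\sum\tilde\sigma_im_i$ is a multiple of $80m$ of absolute value at most $4m$, and so it is zero. Hence $S_n$ and $\tilde S_n$ are disjoint. Both consist of multiples of 4, so $x$ is at distance at least 2 from one of them. Apply Lemma 4(b) to both chains. The last two terms of $P$ vanish. ∎

Using $(b'-u-d)^+=(u-b'+d)^+ +b'-u-d$ in every fold, we can write

$$P(\xi)=\sum_{(u,v,d)\in H}(\xi_u-\xi_v-d)^+ +\sum_{v\in U}h_v(\xi_v).\tag{7}$$

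Here $H$ is a multiset of $O(n)$ triples, in each of which $u$ is one layer above $v$ in the same chain and $d$ is an integer with $|d|\le M$. Each $h_v$ is continuous and piecewise linear, with $O(1)$ integer breakpoints and integer coefficients.

The slopes of $h_v$ lie in $[-8,8]$. Indeed, in absolute value, a fold contributes at most 3 to each of its upper variables and at most 5 to each of its lower variables. The remaining terms contribute at most 1, and only in layers $0$ and $n$.

## 5 From chains to networks

We construct two nearly identical networks, $G_1$ for one sink and $G_2$ for two sinks.

### 5.1 Network construction

Both networks contain the vertices $U\cup\{p,q,z\}$, and $G_2$ has a further vertex $r$. In each chain, let the *parent* of $a_{i-1}$ be $a_i$ and that of $b_{i-1}$ be $b_i$. In $G_1$ the parents of $a$ and $b$ are $p$ and $q$, respectively. In $G_2$ both have parent $r$. Let $n_v$ be the number of descendants of $v\in U$, including $v$. Then $n_a=n_b=2n+1$.

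For $v\in U$ in layer $i$, put

$$t_v=5M(i+1),\qquad\rho_v(\theta)=h_v(\theta-t_v)+8\theta.$$

The slopes of $\rho_v$ lie in $\{0,\dots,16\}$. Define the integers

$$K=8(2n+1),\qquad Q=5M(n+2),\qquad R=\nu Q,$$

$$W_0=\sum_{v\in U}\big(\rho_v(R)-\rho_v(t_v-M)\big),\qquad\Gamma=\sum_{v\in U}\big(24Mn_v+\rho_v(t_v-M)\big).$$

The time bound is $t=2R+W_0+|\Gamma|$, and we put $t_p=t_q=t-X$. Let $(K',t')=(K,\,t-X)$ in $G_1$ and $(K',t')=(0,\,t)$ in $G_2$.

The edges and leaves are as follows. Every edge has capacity 1 unless stated otherwise.

1. *Hinges.* For each $(u,v,d)\in H$, join $u$ and $v$ by an edge of length $5M+d$.
2. *Drains.* Join each $v\in U$ to its parent by $8n_v$ parallel edges of length $3M$.
3. *Feeders.* For each $v\in U$, divide $[t_v-M,R]$ into maximal intervals on which $\rho_v$ is linear. For an interval $[\theta_1,\theta_2]$ with slope $j$, attach to $v$ a total of $j$ leaves, each of weight $\theta_2-\theta_1$, by edges of length $\theta_1$.
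4. *Braces.* Let $\mathcal T$ be a tree on $U\cup\{z\}$ consisting of the edge $za$ and a spanning tree of the hinges. For each edge of $\mathcal T$, add $16\nu$ parallel edges of length $Q$.
5. *Links.* Add edges $pa$ and $qb$, both of length $t_p-t_a$.
6. *The sink edge.* Add an edge $pq$ of length $2X$ and capacity $K'+1$.
7. *Guards.* Attach leaves $p'$ to $p$ and $q'$ to $q$ by edges of length $t-2X-1$. In $G_2$, also attach leaves $r',r''$ to $r$ by edges of length $t-1$. Each guard has weight 1.

The vertices of $U\cup\{p,q,r\}$ have weight 0, and

$$w_z=2Kt'-\Gamma-W_0.$$

This is positive because $2Kt'\ge t$. The feeders have total weight $W_0$, so $G_k$ has total weight

$$W=w_z+W_0+2k.$$

Since $t\ge12Q$, every edge other than $pq$ has length at least $3M$. There are $O(n^2)$ edges, and all numbers have polynomial bit length. In $G_2$ all capacities are 1. In $G_1$ the only exception is $pq$, whose capacity is $16n+9$.

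Parallel edges can be subdivided by vertices of weight 0 without changing the problem. We keep them in the analysis.

**Lemma 6.** *The networks $G_1$ and $G_2$ are planar and have treewidth at most three. This remains true after subdivision.*

*Proof.* Leaves, parallel edges and subdivisions affect neither property. What remains consists of the two chains, the path $a\,p\,q\,b$, and possibly the path $a\,r\,b$. These parts share only $a$ and $b$.

Draw layer $i$ of a chain at $(\pm(i+1),0)$ for even $i$ and at $(0,\pm(i+1))$ for odd $i$, with straight edges. There are no crossings, and $a,b$ lie on the outer face. The parts can therefore be drawn side by side between $a$ and $b$.

For a tree decomposition, take as bags the unions of two consecutive layers of a chain, together with $\{a,b,p,q\}$ and, in $G_2$, $\{a,b,r\}$. ∎

### 5.2 Positions of the sinks

**Lemma 7.** *Let $k\in\{1,2\}$. If $|Y|\le k$ and $\Theta(Y)\le t$ in $G_k$, then $Y$ consists of a point of the edge $pq$ and, when $k=2$, the vertex $r$.*

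*Proof.* A guard needs one unit of time to send its weight into its edge. So the ball of radius $t-1$ around each guard contains a sink.

The ball around $p'$ consists of the edge $p'p$ and the points within distance $2X$ of $p$. It contains $pq$, but does not reach the far end of any drain or link, since $3M>2X$. The same holds for $q'$. These two balls therefore intersect exactly in $pq$.

The balls around $r'$ and $r''$ are their own edges. They meet only in $r$ and are disjoint from the first two balls. The claim follows. ∎

For $x\in[-X,X]$, let $Y_x$ be the placement in Lemma 7 whose sink on $pq$ is at distance $X-x$ from $p$.

### 5.3 $(t,k)$-feasibility

Consider a labeling $\pi$ for $Y_x$. We always give the feeders and guards their best labels, so that they contribute according to (3). For $v\in U\cup\{p,q\}$, put $\xi_v=\pi_v-t_v$. Let $I(\pi)$ be the total contribution of the hinges, drains, feeders and braces to $\mathrm{cut}(\pi)$.

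**Lemma 8.** *If $\pi_z=0$, then*

$$I(\pi)\ge P(\xi)+K'(\xi_p+\xi_q)+w_z+W_0.$$

*Equality holds if also $|\xi_v|\le M$ for all $v\in U\cup\{p,q\}$.*

*Proof.* The hinges contribute at least the first sum in (7).

Write $\hat v$ for the parent of $v$. Since $n_v$ is one more than the sum of $n_u$ over the children $u$ of $v$, the drains contribute at least

$$\sum_{v\in U}8n_v(\pi_{\hat v}-\pi_v-3M)=K(\pi_{\hat a}+\pi_{\hat b})-\sum_{v\in U}(8\pi_v+24Mn_v).$$

In both networks, $K(\pi_{\hat a}+\pi_{\hat b})=2Kt'+K'(\xi_p+\xi_q)$.

The braces contribute $16\nu\eta$, where $\eta=\sum_{uv\in\mathcal T}(|\pi_u-\pi_v|-Q)^+$. Each $v\in U$ is joined to $z$ by at most $\nu$ edges of $\mathcal T$, so $\pi_v\le R+\eta$.

By (3), the feeders at $v$ contribute

$$\rho_v\big(\langle\pi_v\rangle_{t_v-M}^{R}\big)-\rho_v(t_v-M)\ \ge\ h_v(\xi_v)+8\pi_v-16\eta-\rho_v(t_v-M).$$

The inequality holds because $\rho_v$ is nondecreasing with slopes at most 16.

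When we add these bounds, the terms $8\pi_v$ and the terms in $\eta$ cancel. We obtain $P(\xi)+K'(\xi_p+\xi_q)+2Kt'-\Gamma$, and $2Kt'-\Gamma=w_z+W_0$.

Now suppose that all $|\xi_v|\le M$. On every hinge and drain, the label of the upper end exceeds that of the lower end by at least $3M$. Also, $\pi_v\in[t_v-M,Q]$ for $v\in U$, so $\eta=0$ and no label is clipped. Every bound above is then an equality. ∎

**Lemma 9.** *For $k\in\{1,2\}$, the network $G_k$ is $(t,k)$-feasible if and only if Partition has a solution.*

*Proof.* Let $J_p$ be the total contribution of the link $pa$, the part of $pq$ between $p$ and the sink, and the guard $p'$. These contribute, respectively,

$$\big(|\pi_p-\pi_a|-(t_p-t_a)\big)^+,\qquad(K'+1)(x-\xi_p)^+,\qquad\langle\xi_p+X+1\rangle_0^1.$$

Define $J_q$ in the same way, with $q,b,-x$ in place of $p,a,x$. The guards at $r$ contribute 1 each. Thus

$$\mathrm{cut}(\pi)=I(\pi)+J_p+J_q+(2k-2)+\begin{cases}w_z&\text{if }\pi_z>0,\\0&\text{if }\pi_z=0.\end{cases}\tag{8}$$

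*Suppose that Partition has no solution.* By Lemma 7, we need only rule out each $Y_x$. Take $\xi$ from Lemma 5(b), and put $\xi_p=x$, $\xi_q=-x$ and $\pi_z=0$. All labels lie in $[0,t]$, and $p$ or $q$ receives label $t$ if it is a sink. We have $J_p=J_q=1$. Lemma 8 and (8) give

$$\mathrm{cut}(\pi)=W+P(\xi)\le W-1.\tag{9}$$

Hence $\Theta(Y_x)>t$ by Lemma 2.

*Suppose that Partition has a solution.* Take $x$ from Lemma 5(a), and let $\pi$ be any labeling for $Y_x$. The function

$$\psi_x(u)=(x-u)^+-(-X-u)^+$$

is nonnegative, nonincreasing and 1-Lipschitz. The three contributions to $J_p$ give

$$J_p\ge1+K'(x-\xi_p)^+ +(\xi_p-\xi_a)^+ +\psi_x(\xi_p).$$

Consequently,

$$J_p\ge1\qquad\text{and}\qquad J_p+K'\xi_p\ge1+K'x+\psi_x(\xi_a).\tag{10}$$

The same inequalities hold with $q,b,-x$. We show that $\mathrm{cut}(\pi)\ge W$ in three cases.

*Case 1: $\pi_z=0$.* By Lemma 8, (8), (10) and Lemma 5(a),

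$$\mathrm{cut}(\pi)\ge W+P(\xi)+\psi_x(\xi_a)+\psi_{-x}(\xi_b)=W+F+\tilde F+\delta_x(\xi_a,\xi_b)\ge W.$$

*Case 2: $\pi_z>0$, and $\pi_v\ge R$ for all $v\in U$.* The feeders contribute their full weight $W_0$, and $J_p,J_q\ge1$. So (8) is at least $W$.

*Case 3: $\pi_z>0$, and $\pi_v<R$ for some $v\in U$.* Following parents from $v$, and then part of $pq$ if $k=1$, leads to a sink along a path of length at most $3M(n+1)+2X\le Q$. The edges of this path contribute at least $t-R-Q\ge W_0+4$. Adding $w_z$ gives at least $W$.

By Lemma 2, $\Theta(Y_x)\le t$. ∎

## 6 Complexity of optimization

**Lemma 10.** *Deciding $(t,k)$-feasibility is in NP.*

*Proof.* We may assume $k\le|V|$. Take a feasible placement, and for each $A$ fix an integral flow $f_A$ attaining (1). Let the sinks inside edges move along their edges without changing their order. The conditions $t|f_A|-\sum_el_e(f_A)_e\ge w(A)$ are linear in the positions of these sinks, with coefficients of polynomial bit length. They define a nonempty polytope.

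An extreme point of this polytope has polynomial bit length and is feasible by Lemma 1(b). A sink that has reached the end of its edge can be put on that vertex. The placement can be verified by Lemma 1(c). ∎

### 6.1 General edge capacity case

**Theorem 11.** *For every fixed $k\ge1$, deciding $(t,k)$-feasibility is NP-complete, even on simple planar networks of treewidth at most three in which all edges but one have capacity 1.*

*Proof.* For $k=1$, apply Lemmas 6, 9 and 10 to $G_1$. For larger $k$, attach $k-1$ leaves of weight 1 to $z$ by edges of capacity 1 and length $2t$. Each needs a sink within distance $t-1$ of itself, and no other evacuee can reach that sink by time $t$. ∎

In yes-instances, Lemma 9 supplies sinks at integer positions. For integer lengths and time bounds, feasibility in discrete and continuous time is equivalent, up to the convention for counting the last time step [7]. Our reduction therefore also applies to the discrete model of [2].

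**Corollary 12.** *The 1-sink problem is NP-hard on grids with general capacities and lengths.*

*Proof.* Let $C$ be twice the sum of the capacities of $G_1$. It bounds the value of every static flow into a sink. Put $\varepsilon=1/(4C)$.

We first show that in a no-instance, every point $y$ has $\Theta(\{y\})>t+\varepsilon$. Otherwise $y$ is within distance $t-1+\varepsilon$ of both $p'$ and $q'$, and hence within distance $\varepsilon$ of $pq$. The nearest point of $pq$ then has evacuation time at most $t+2\varepsilon$. For that point, (9) gives a set $A$ with $o_t(A)\le w(A)-1$. By (1), $o_{t+2\varepsilon}(A)\le w(A)-1+2\varepsilon C<w(A)$, a contradiction.

A visibility representation [16] exhibits the subdivided $G_1$, in polynomial time, as a minor of a grid. Let $N$ be the number of grid edges, and put $Z=N/\varepsilon$. Multiply the lengths and weights of $G_1$ by $Z$ and transfer the network to the grid, putting each weight on one vertex of its branch set. Give each contracted edge length 1 and capacity $C$. Give each deleted edge length $3(Zt+N)$ and capacity 1.

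In a yes-instance, each path of a static flow lifts to the grid with at most $N$ additional length. By (1) and Lemma 1(b), the grid is $(Zt+N,1)$-feasible.

Conversely, suppose that the grid is $(Zt+N,1)$-feasible. Nobody crosses a deleted edge, and a sink inside such an edge is reached from only one end, to which it can be moved. Contracting edges does not increase the evacuation time. So $G_1$ is $(t+\varepsilon,1)$-feasible, and Partition has a solution. ∎

### 6.2 Uniform edge capacity case

**Theorem 13.** *For every fixed $k\ge2$, deciding $(t,k)$-feasibility is NP-complete, even on simple planar networks of treewidth at most three in which every edge has capacity 1.*

*Proof.* Argue as for Theorem 11, using $G_2$ and $k-2$ additional leaves. ∎

The remaining case is tractable on all networks.

**Theorem 14.** *On networks with uniform edge capacities, an optimal 1-sink can be found in polynomial time. The same holds if the capacities are integers bounded by a constant $c$.*

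*Proof.* Dividing capacities and weights by the common capacity reduces the first statement to the second with $c=1$. The argument below allows rational weights.

Vertices can be evaluated by Lemma 1(c). Consider an edge $e=pq$ with the sink at distance $y$ from $p$. For $A\subseteq V$ and integers $0\le i,j\le c_e$, let $\mu_{ij}(A)$ be the minimum cost of a static flow in $G-e$ that sends $i$ units from $A$ to $p$ and $j$ units from $A$ to $q$. Lengths serve as costs, and the value is $\infty$ if no such flow exists. By flow integrality,

$$o_t(A)=\max_{i,j}\big\{i(t-y)+j(t-l_e+y)-\mu_{ij}(A)\big\}.\tag{11}$$

Let $\mu(A)$ be the table of all $\mu_{ij}(A)$. It does not depend on $t$ or $y$, and its entries are nonincreasing in $A$. An integral optimal flow for a finite entry uses at most $i+j$ sources. Hence every $A$ contains a set $D$ with $\mu(D)=\mu(A)$ and

$$|D|\le\sum_{0\le i,j\le c}(i+j)=c(c+1)^2.$$

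Call sets of at most this size *small*, and define

$$\overline D=\{v\in V:\mu(D\cup\{v\})=\mu(D)\}.$$

If $D$ is chosen for $A$ as above, monotonicity gives $A\subseteq\overline D$. Moreover, (11) and submodularity give $o_t(\overline D)=o_t(D)$ for every $D$, $t$ and $y$. The conditions of Lemma 1(b) are therefore equivalent to $o_t(D)\ge w(\overline D)$ for all small $D$. Apart from the trivial case $W=0$, the evacuation time at $y$ is thus

$$\max_{\substack{D\text{ small}\\ w(\overline D)>0}}\ \ \min_{(i,j)\ne(0,0)}\frac{w(\overline D)+\mu_{ij}(D)+iy+j(l_e-y)}{i+j}.$$

This expression involves polynomially many linear functions of $y$, all obtainable from minimum-cost flows. Its minimum on $[0,l_e]$ is attained at an endpoint or where two of these functions cross. At an endpoint, a sink on the vertex itself is at least as good. We check all these candidates on all edges. ∎

## 7 Conclusion and discussion

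For fixed $k$, the $k$-sink problem on general dynamic flow networks is polynomial when $k=1$ and the capacities are uniform, and NP-hard in each of the other combinations of $k$ and capacity model. Unless P = NP, the exact algorithms for paths, cycles and trees therefore have no counterpart for planar networks or for networks of bounded treewidth. The hardness is in the weak sense, and it shows that the FPTAS of [2] cannot be replaced by an exact polynomial-time algorithm.

Trees have treewidth one, while our hard networks have treewidth at most three. The 1-sink problem with general capacities remains open on networks of treewidth two.
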